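\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{Interacting elliptic $R$-matrices extending the XX spin chain in a staggered magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct regular elliptic $R$-matrices of difference form which conserve the number of particles and contain an arbitrary coupling constant. They are labelled by an integer $n\geq1$ and an elliptic function of degree $N$, and one cell of the chain carries $n^2N$ fermionic modes. The case $n=1$, $N=2$ contains the $16\times16$ matrix proposed by Bibikov for the XX chain in a staggered field. This proves his conjectured Yang--Baxter equation for all values of the field. For $n\geq2$ the models are free at zero coupling and interacting at generic coupling. In particular, $n=N=2$ gives an integrable interaction between four staggered chains, two of which are non-Hermitian. We also obtain the Bethe eigenvectors and their energies.
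\end{abstract}

\section{Introduction}

The XX chain \cite{LSM} stays solvable by free fermions in a staggered longitudinal field $h$ \cite{KT}. Its bonds then carry alternately the two densities
\begin{equation}
H^{(\pm)}=\frac12\Big[{\bf S}^+\otimes{\bf S}^-+{\bf S}^-\otimes{\bf S}^+\pm h\big({\bf S}^z\otimes I_2-I_2\otimes{\bf S}^z\big)\Big].
\end{equation}
Joining the sites in pairs, one gets a translation invariant chain of cells with the density
\begin{equation}\label{calH}
{\cal H}=\frac12\big(H^{(+)}\otimes I_4+I_4\otimes H^{(+)}\big)+I_2\otimes H^{(-)}\otimes I_2 .
\end{equation}
To place such a model in the inverse scattering method, one needs a solution of the Yang--Baxter equation
\begin{equation}\label{YB}
R_{12}(u-v)R_{23}(u)R_{12}(v)=R_{23}(v)R_{12}(u)R_{23}(u-v),\qquad R(0)=I,
\end{equation}
with $R'(0)$ proportional to the density.

For \eqref{calH}, Bibikov \cite{Bib} proposed an explicit $16\times16$ matrix built from three Jacobi functions. He checked \eqref{YB} exactly at $h=0$ and $h=i$, and to a finite order of the Taylor expansion for other $h$. Four auxiliary identities were also checked only to a finite order. Later Sanatani, Shiraishi and Ishii \cite{SSI} proved that the Reshetikhin condition guarantees a solution of \eqref{YB} when the Hamiltonian is diagonalizable. Their theorem applies to \eqref{calH} with real $h$. It yields a power series, which it does not identify with the matrix of \cite{Bib}.

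The model \eqref{calH} is free. The standard interacting elliptic models of Baxter \cite{Bax} and Belavin \cite{Bel} do not conserve the number of particles. It is therefore natural to ask whether an interaction can be added to elliptic chains like \eqref{calH} while keeping the conservation law, the elliptic dependence and the difference form of \eqref{YB}. We show that it can, if $n^2$ chains are taken together. The matrix of \cite{Bib} is the first member of the resulting family.

The closest interacting models known to us come from superalgebras. Delius, Gould, Links and Zhang \cite{DGLZ} found trigonometric $R$-matrices on the $2^{mn}$-dimensional typical modules of $U_q(gl(m|n))$. Our matrices resemble elliptic versions of these for $m=n$, although we neither use nor prove such a relation. Leites and Serganova \cite{LS} found elliptic classical $r$-matrices for $psl(n|n)$, and Motegi \cite{Mot} recently gave an elliptic quantum $R$-matrix on the four-dimensional space ${\mathbb C}^{2|2}$.

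Our method combines two known ideas. The first is to obtain an $R$-matrix as the transition matrix between two bases of one space of functions, as Tarasov and Varchenko did \cite{TV}. The second is the shuffle product of Feigin and Odesskii \cite{FO}, in a variant of the matrix form due to Negu\c{t} \cite{Neg}. The new ingredient is a product containing two Belavin matrices with opposite parameters. It deforms the exterior algebra of free fermions without changing its dimension.

Section 2 gives the construction and the results. Section 3 proves them for the general family, and the Appendix treats the staggered chain.

\section{The $R$-matrix}

Let $\Gamma={\mathbb Z}+\tau{\mathbb Z}$, let $\vartheta$ be the odd theta function of $\Gamma$, and put
\[
\phi(t,x)=\frac{\vartheta'(0)\vartheta(t+x)}{\vartheta(t)\vartheta(x)}.
\]
Let $\varepsilon=e^{2\pi i/n}$, $Q={\rm diag}(\varepsilon,\dots,\varepsilon^n)$, and let $\Lambda$ be the cyclic shift with $\Lambda Q=\varepsilon Q\Lambda$. For $0\leq a_1,a_2<n$ put $T_a=Q^{a_1}\Lambda^{a_2}$ and $\omega_a=(a_1+a_2\tau)/n$. We use the two Belavin matrices
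\begin{equation}\label{rho}
\rho^\pm(t)=\pm\hbar\sum_ae^{2\pi ia_2t/n}\,\phi(t,\omega_a\pm\hbar)\,T_a\otimes T_a^{-1}.
\end{equation}
The parameter $\hbar$ will be the coupling constant. Both matrices are holomorphic at $\hbar=0$ and equal to $I$ there. The symbol $\rho^\pm_{jl}$ means $\rho^\pm(t_j-t_l)$ acting in the tensor factors $j$ and $l$. We need the following standard properties \cite{Bel,LOZ}:
\begin{gather}
\rho^\pm_{jl}\rho^\pm_{jm}\rho^\pm_{lm}=\rho^\pm_{lm}\rho^\pm_{jm}\rho^\pm_{jl},\label{B1}\\
\rho^\pm_{jl}\rho^\pm_{lj}=\nu(t_j-t_l)I,\qquad\nu(t)=n^2\hbar^2\big(\wp(n\hbar)-\wp(t)\big),\label{B2}\\
\rho^\pm(t+1)=Q_1^{-1}\rho^\pm(t)Q_1,\qquad\rho^\pm(t+\tau)=e^{\mp2\pi i\hbar}\Lambda_1^{-1}\rho^\pm(t)\Lambda_1.\label{B3}
\end{gather}
Moreover, $\rho^\pm$ commutes with $Q\otimes Q$ and $\Lambda\otimes\Lambda$. Its poles are simple and lie in $\Gamma$, and its residue at $t=0$ is $\pm n\hbar P$, where $P$ is the permutation.

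Fix nonzero numbers $\chi_1,\chi_\tau$. For a divisor $D'$ on ${\mathbb C}/\Gamma$, let $V(D')$ be the space of meromorphic $n\times n$ matrices $f(t)$ with poles bounded by $D'$ and
\begin{equation}\label{qp}
f(t+1)=\chi_1Q^{-1}f(t)Q,\qquad f(t+\tau)=\chi_\tau\Lambda^{-1}f(t)\Lambda .
\end{equation}
The coefficient of $T_a$ in $f$ is a scalar function with the multipliers $(\chi_1\varepsilon^{a_2},\chi_\tau\varepsilon^{-a_1})$. Hence $\dim V(D')=n^2\deg D'$ when $\deg D'>0$. We assume that none of these pairs has the form $(e^c,e^{c\tau})$. Equivalently, \eqref{qp} has no nonzero entire solution.

Finally, fix a nonconstant elliptic function $z(t)$ of degree $N$ with pole divisor $D$, and put $M=n^2N$. Choose a basis $e_1,\dots,e_M$ of $V(D)$ in which each element is a scalar function times some $T_a$. The space of one cell is the Fock space $K$ of $M$ fermionic modes. Its basis is labelled by the subsets $S\subset\{1,\dots,M\}$.

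For meromorphic $n\times n$ matrices $f_1,\dots,f_k$ we define a deformed Slater determinant $[f_1,\dots,f_k]$. It is a function of $t_1,\dots,t_k$ with values in ${\rm End}({\mathbb C}^n)^{\otimes k}$. The empty bracket is $1$. If $X$ is a list of $k-1$ functions, then
\begin{equation}\label{right}
[X,f]=\sum_{j=1}^k(-1)^{k-j}\,\rho^+_{j,j-1}\cdots\rho^+_{j,1}\;[X]_{\hat\jmath}\,f_j\;\rho^-_{j,k}\cdots\rho^-_{j,j+1}.
\end{equation}
Here $f_j$ is $f(t_j)$ in the factor $j$, while $[X]_{\hat\jmath}$ occupies the other variables and factors in their natural order. For example,
\begin{equation}\label{two}
[f,g]=\rho^+_{21}\big(f(t_1)\otimes g(t_2)\big)-\big(g(t_1)\otimes f(t_2)\big)\rho^-_{12}.
\end{equation}

Write $f^u(t)=f(t-u)$, and let $e_S$ be the increasing list of the $e_r$ with $r\in S$. A scalar factor in front of a list multiplies every member of it. For ${\bf u}=(u_1,\dots,u_L)$ define a linear map on $K^{\otimes L}$ by
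\begin{equation}\label{m}
m_{\bf u}(S_1\otimes\dots\otimes S_L)=\big[e^{u_1}_{S_1},\;z^{u_1}e^{u_2}_{S_2},\;\dots,\;z^{u_1}\cdots z^{u_{L-1}}e^{u_L}_{S_L}\big].
\end{equation}
The $R$-matrix is defined by
\begin{equation}\label{def}
m_{u,v}=m_{v,u}\,R(u-v).
\end{equation}
We call an operator on $K\otimes K$ \emph{free} if its $k$-particle block is the $k$-th exterior power of its one-particle block, for every $k$.

\begin{theorem}\label{main}
Equation \eqref{def} has a unique solution meromorphic in $(u,\hbar)\in{\mathbb C}^2$. It is holomorphic at $(0,0)$ and has the following properties.

{\rm(i)} For all $\hbar$ outside a discrete set not containing $0$, the matrix $R(u)$ satisfies \eqref{YB} and $R(u)R(-u)=I$, and it conserves the number of particles. Each entry is multiplied by a constant under $u\to u+1$ and under $u\to u+\tau$.

{\rm(ii)} The one-particle block does not depend on $\hbar$ and splits into $n^2$ blocks labelled by $a$. If $\hbar=0$ or $n=1$, then $R(u)$ is free.

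{\rm(iii)} Let $n\geq2$. For all $\hbar$ outside a discrete set, the two-particle block has a pole at a point where the one-particle block is regular. For these $\hbar$ the matrix $R(u)$ is not free, and the density $R'(0)$ is not quadratic in the fermions.
\end{theorem}

The entries of $R(u)$ are ratios of determinants of theta function expressions; see \eqref{cramer}. The pole in (iii) cannot be removed by a particle-conserving change of basis that is entire in $u$ together with its inverse.

To recover the staggered chain, let $h\neq0,\pm i$ and $\eta=\sqrt{1+h^2}$, and define $\alpha(t)$ by
\begin{equation}\label{alpha}
\alpha'^2=1+(2+4h^2)\alpha^2+\alpha^4,\qquad\alpha(0)=0,\quad\alpha'(0)=1 .
\end{equation}
Take for $\Gamma$ the period lattice of $\alpha^2$. Bringing it to the form ${\mathbb Z}+\tau{\mathbb Z}$ only rescales $t$, $u$ and $\hbar$. Put $\sigma_{\pm h}=1$, $\sigma_{\pm\eta}=-1$, and
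\begin{equation}\label{Kc}
G_c=\frac12\Big[{\bf S}^+\otimes{\bf S}^-+\sigma_c\,{\bf S}^-\otimes{\bf S}^+-c\big({\bf S}^z\otimes I_2-I_2\otimes{\bf S}^z\big)\Big],
\end{equation}
so that $G_{\mp h}=H^{(\pm)}$. A particle is identified with a down spin.

\begin{theorem}\label{stag}
Let $z=\alpha^{-2}$, with the multipliers and the basis given in the Appendix.

{\rm(i)} For $n=1$, $R(u)$ is the matrix of \cite{Bib}, and $R'(0)=4{\cal H}$. Consequently, that matrix satisfies \eqref{YB} for every complex $h$.

{\rm(ii)} For $n=2$ and $\hbar=0$, the density $\frac14R'(0)$ describes four decoupled fermionic chains labelled by $c=\pm h,\pm\eta$. The chain $c$ has the bond density $G_{-c}$ inside the cells and $G_c$ between them.
\end{theorem}

By Theorem \ref{main}, the constant $\hbar$ couples the four chains of (ii) without destroying integrability. Two of them are XX chains in the staggered fields $\pm h$. The other two have antisymmetric hopping, so for real $h$ this ladder is not Hermitian.

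The interacting models can be solved by a nested Bethe ansatz of the type introduced by Yang \cite{Yang}. Let $H=R'(0)$ and $L\geq2$. Let $U$ be the cyclic shift $S_1\otimes\dots\otimes S_L\mapsto S_L\otimes S_1\otimes\dots\otimes S_{L-1}$, and put
\[
\hat H=\sum_{j=1}^{L-1}H_{j,j+1}+U^{-1}H_{12}U,\qquad
Y_j^\pm=\rho^\pm_{j,j-1}\cdots\rho^\pm_{j,1}\,\rho^\pm_{j,k}\cdots\rho^\pm_{j,j+1}.
\]
Up to a factor, the $Y^\pm_j$ are the residues of the inhomogeneous Belavin transfer matrices on $k$ sites. For $n=2$ these are eight-vertex transfer matrices.

\begin{theorem}\label{bethe}
Let $\hbar$ be as in Theorem \ref{main}{\rm(i)}. Let $t_1,\dots,t_k$ be distinct modulo $\Gamma$ and different from the zeros and poles of $z$, with $\nu(t_j-t_l)\neq0$ for $j\neq l$. Suppose that nonzero vectors satisfy $\langle v^+|Y_j^+=y_j^+\langle v^+|$ and $Y_j^-|v^-\rangle=y_j^-|v^-\rangle$ for all $j$, and that
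\begin{equation}\label{BE}
z(t_j)^L\,y_j^+y_j^-=(-1)^{k-1}\prod_{l\neq j}\nu(t_j-t_l),\qquad j=1,\dots,k.
\end{equation}
Then the covector $W=\langle v^+|m_{\bf 0}(\cdot)(t_1,\dots,t_k)|v^-\rangle$ of the $k$-particle sector obeys
\begin{equation}
WU=\prod_jz(t_j)\,W,\qquad W\hat H=-\sum_j\frac{z'(t_j)}{z(t_j)}\,W .
\end{equation}
If $k<LN$ and $\hbar$ lies outside a discrete set depending on $L$, then $W\neq0$.
\end{theorem}

We make no claim about the completeness of these eigenvectors.

\section{Verification of the result}

\subsection{The deformed exterior algebra}

Let $F(t_1,\dots,t_k)$ be meromorphic with values in ${\rm End}({\mathbb C}^n)^{\otimes k}$. Let $\pi_j$ exchange both the variables $t_j,t_{j+1}$ and the tensor factors $j,j+1$, and put
\begin{equation}\label{s}
s_jF=-(\rho^+_{j,j+1})^{-1}\,\pi_j(F)\,\rho^-_{j,j+1}.
\end{equation}
The factor $\nu$ in \eqref{B2} is the same for both signs, so $s_j^2=1$. The braid relations follow from \eqref{B1}. Thus the $s_j$ define an action of the symmetric group. Let ${\rm Sym}$ be the sum of all its elements.

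\begin{lemma}\label{ideal}
The brackets are invariant under all $s_j$, and
\begin{equation}\label{left}
[f,X]=\sum_{j=1}^k(-1)^{j-1}\,\rho^+_{j+1,j}\cdots\rho^+_{k,j}\;[X]_{\hat\jmath}\,f_j\;\rho^-_{1,j}\cdots\rho^-_{j-1,j}.
\end{equation}
If $\sum_\beta c_\beta[X_\beta]=0$ with constant $c_\beta$, then $\sum_\beta c_\beta[A,gX_\beta,B]=0$ for any lists $A,B$ and any scalar function $g$.
\end{lemma}

\begin{proof}
Let $F$ and $F'$ depend on $k$ and $k'$ variables. Put $I=\{1,\dots,k\}$, $J=\{k+1,\dots,k+k'\}$ and
\[
F\circ F'=\rho_{J,I}\,F_I\,F'_J,\qquad
\rho_{J,I}=\prod_{j\in J}\big(\rho^+_{j,k}\rho^+_{j,k-1}\cdots\rho^+_{j,1}\big),
\]
where $j$ increases from left to right. Repeated use of \eqref{B1} gives two identities. For three consecutive blocks $I,J,J'$ it gives
\[
\rho_{J',J}\,\rho_{J',I}\,\rho_{J,I}=\rho_{J,I}\,\rho_{J',I}\,\rho_{J',J},
\]
so the product $\circ$ is associative. If $j,j+1$ both lie in $I$ or both lie in $J$, it gives
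\[
\pi_j(\rho_{J,I})\,\rho^+_{j,j+1}=\rho^+_{j,j+1}\,\rho_{J,I}.
\]
Hence $s_j(F\circ F')$ equals $(s_jF)\circ F'$ in the first case and $F\circ(s_{j-k}F')$ in the second. It follows that
\begin{equation}\label{sym}
{\rm Sym}(F\circ F')=\frac1{k!}{\rm Sym}\big(({\rm Sym}F)\circ F'\big)=\frac1{k'!}{\rm Sym}\big(F\circ{\rm Sym}F'\big).
\end{equation}

The term $j=k$ of \eqref{right} is $[X]\circ f$. By \eqref{s}, the operator $s_{j-1}$ sends the $j$-th term to the $(j-1)$-th. The elements $s_js_{j+1}\cdots s_{k-1}$ represent the cosets of the permutations of the first $k-1$ variables. Induction on $k$ therefore gives
\[
[f_1,\dots,f_k]={\rm Sym}(f_1\circ\dots\circ f_k).
\]
This proves the invariance. In \eqref{left} the first term is $f\circ[X]$, and $s_j$ sends the $j$-th term to the $(j+1)$-th. So the same coset argument proves \eqref{left}. The last assertion follows from \eqref{sym} and from $[gX]=\prod_jg(t_j)\,[X]$.
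\end{proof}

For an effective divisor $D'$ put $\Theta(t)=\prod_{d\in D'}\vartheta(t-d)$. Let ${\cal F}_k(D')$ be the space of functions $F$ such that
\begin{itemize}
\item[(a)] $s_jF=F$ for all $j$;
\item[(b)] $F\prod_j\Theta(t_j)$ is entire;
\item[(c)] in the variable $t_j$ and the factor $j$, the function $F$ obeys \eqref{qp} with $\chi_\tau$ replaced by $\chi_\tau e^{2\pi i\hbar(k+1-2j)}$.
\end{itemize}

\begin{lemma}\label{poles}
If $f_1,\dots,f_k\in V(D')$, then $F=[f_1,\dots,f_k]$ belongs to ${\cal F}_k(D')$.
\end{lemma}

\begin{proof}
The case $\hbar=0$ is obvious, so let $\hbar\neq0$. Property (a) is in Lemma \ref{ideal}. We prove (c) and (b) by induction, using \eqref{right}.

Shift $t_l$ by $\tau$ in the $j$-th term, and count the powers of $e^{2\pi i\hbar}$ by \eqref{B3}. For $l<j$, the function $[X]_{\hat\jmath}$ gives $k-2l$ and $\rho^+_{j,l}$ gives $1$. For $l>j$, they are $k-2l+2$ from $[X]_{\hat\jmath}$ and $-1$ from $\rho^-_{j,l}$. For $l=j$, the $\rho$'s give $-(j-1)+(k-j)$. The total is always $k+1-2l$. The shift by $1$ produces no such factors, and (c) follows.

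By induction and \eqref{right}, the only possible violation of (b) is a simple pole on a hyperplane $t_j-t_l\in\Gamma$. By (c) it suffices to consider $t_j=t_l$. Let $A$ be the residue at $t_j=t_{j+1}$. Property (a) says that
\[
\rho^+_{j,j+1}F=-\pi_j(F)\rho^-_{j,j+1}.
\]
The double poles on the two sides give $n\hbar PA=-n\hbar PA$, so $A=0$. For $l>j+1$ use $F=s_{l-1}F$. At a generic point of $t_j=t_l$ the matrices $\rho^\pm_{l-1,l}$ are regular and invertible. So regularity on $t_j=t_l$ follows from regularity on $t_j=t_{l-1}$.
\end{proof}

Let $D_{\bf u}$ be the sum of the translates of $D$ by $u_1,\dots,u_L$.

\begin{lemma}\label{flat}
For fixed $L$, for $0\leq k\leq LM$ and for $({\bf u},\hbar)$ near zero, $m_{\bf u}$ maps the $k$-particle subspace of $K^{\otimes L}$ isomorphically onto ${\cal F}_k(D_{\bf u})$.
\end{lemma}

\begin{proof}
The $LM$ functions $z^{u_1}\cdots z^{u_{j-1}}e_r^{u_j}$ lie in the $LM$-dimensional space $V(D_{\bf u})$. At ${\bf u}=0$ they are independent. Indeed, suppose that $f+zg=0$ with $f\in V(D)$ and $g\in V((L-1)D)$. Then $g=-f/z$ is regular on $D$, hence entire, hence zero. Induction on $L$ gives the independence. So these functions form a basis of $V(D_{\bf u})$ for small ${\bf u}$.

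At $\hbar=0$ the bracket is the usual exterior product. Thus $m_{\bf u}$ is injective at the origin, and by continuity it is injective nearby. Its image lies in ${\cal F}_k(D_{\bf u})$ by Lemma \ref{poles}. It remains to prove that $\dim{\cal F}_k(D_{\bf u})\leq\binom{LM}k$.

Conditions (b) and (c) define a tensor product of $k$ spaces. The $j$-th space is the image of $V(D_{\bf u})$ under the isomorphism
\[
f(t)\mapsto f(t+\delta)\frac{\Theta(t+\delta)}{\Theta(t)},\qquad\delta=-\frac{\hbar(k+1-2j)}{LN}.
\]
The tensor product therefore has a basis depending holomorphically on $({\bf u},\hbar)$. In this basis, condition (a) evaluated at fixed generic points is a linear system with holomorphic coefficients. At the origin it expresses antisymmetry, and its solution space has dimension $\binom{LM}k$. A nonzero minor stays nonzero nearby, so the dimension cannot increase.
\end{proof}

\subsection{The Yang--Baxter equation}

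We prove parts (i) and (ii) of Theorem \ref{main}. Since $D_{u,v}=D_{v,u}$, Lemma \ref{flat} shows that $m_{u,v}$ and $m_{v,u}$ are injective and have the same image near the origin. So \eqref{def} defines a particle-conserving matrix there. A common translation of all the $t_j$ shows that it depends only on $u-v$.

Choose $4^M$ functionals, each taking one matrix element at one fixed generic point, which are independent on the image of $m_{0,0}$ at $\hbar=0$. Let ${\sf M}(u,v)$ be the matrix of their values on the functions \eqref{m}. Then
\begin{equation}\label{cramer}
R(u)={\sf M}(0,u)^{-1}{\sf M}(u,0).
\end{equation}
The right-hand side is meromorphic on ${\mathbb C}^2$ and holomorphic at the origin. By analytic continuation it satisfies \eqref{def} everywhere. We exclude the nonzero points of $\frac1n\Gamma$ and the zeros of $\det{\sf M}(0,0)$ as a function of $\hbar$. For all other $\hbar$ we have $R(0)=I$. Applying \eqref{def} twice gives $R(u)R(-u)=I$.

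Now multiply the lists in \eqref{def} by $z^{u_1}\cdots z^{u_{j-1}}$ and attach the other cells on both sides. This is allowed by Lemma \ref{ideal}. The lists of the later cells are symmetric in $u_j$ and $u_{j+1}$. Hence
\begin{equation}\label{swap}
m_{\dots,u_j,u_{j+1},\dots}=m_{\dots,u_{j+1},u_j,\dots}\,R_{j,j+1}(u_j-u_{j+1}).
\end{equation}
For $L=3$ the order of the cells can be reversed in two ways:
\begin{align*}
m_{u_1,u_2,u_3}&=m_{u_3,u_2,u_1}\,R_{12}(u_2-u_3)R_{23}(u_1-u_3)R_{12}(u_1-u_2)\\
&=m_{u_3,u_2,u_1}\,R_{23}(u_1-u_2)R_{12}(u_1-u_3)R_{23}(u_2-u_3).
\end{align*}
The map $m_{u_3,u_2,u_1}$ is injective near the origin. This proves \eqref{YB} there, and hence everywhere.

A shift of $u$ by a period leaves $z^u$ unchanged and multiplies each $e_r^u$ by a constant. So $R(u)$ turns into $(I\otimes C)^{-1}R(u)(C\otimes I)$ with a constant diagonal $C$. This completes (i).

The one-particle bracket is $[f]=f$. It does not involve $\hbar$, and \eqref{def} preserves the label $a$ in this sector. At $\hbar=0$ the brackets are exterior products, so $R(u)$ is free. For $n=1$ we have $\rho^-_{jl}=\rho^+_{lj}$. The bracket is then the exterior product times the common factor $\prod_{j<l}\rho^+_{lj}$, which cancels from \eqref{def}. This proves (ii).

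\subsection{The interaction}

We prove part (iii). Let $d$ be a pole of $z$ of order $\mu$, let $d'$ be a zero of $z$, and put $u_0=d+n\hbar-d'$. After excluding a further discrete set of $\hbar$, we may assume the following:
\begin{itemize}
\item $n\hbar\notin\Gamma$;
\item $z(d+n\hbar)\neq0,\infty$ and $z(d'-n\hbar)\neq\infty$;
\item the one-particle block of $R$ is regular at $-u_0$.
\end{itemize}
Let $B^\pm=P\rho^\pm(n\hbar)P$. Both matrices are nonzero, because at most one of the $n^2\geq4$ coefficients in \eqref{rho} can vanish. On two-particle functions define
\[
\ell(F)=\lim_{t_1\to d}(t_1-d)^\mu F(t_1,d+n\hbar)\,B^-.
\]
Since $\nu(n\hbar)=0$, equation \eqref{B2} gives $\rho^-(-n\hbar)B^-=0$. So the second term of \eqref{two} drops out, and
\begin{equation}\label{ell}
\ell[f,g]=B^+\big(\tilde f\otimes g(d+n\hbar)\big)B^-,\qquad\tilde f=\lim_{t\to d}(t-d)^\mu f(t).
\end{equation}

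Consider the two-particle brackets of $m_{u_0,0}$. Either $f=e_r^{u_0}$, which is regular at $d$, or $g=z^{u_0}e_r$, which vanishes at $d+n\hbar$. Thus $\ell\circ m_{u_0,0}=0$.

On the other hand, $m_{0,u_0}$ contains all the brackets $[e_r,ze_{r'}^{u_0}]$. For them \eqref{ell} equals
\[
z(d+n\hbar)\,B^+\big(\tilde e_r\otimes e_{r'}(d')\big)B^-.
\]
Since $N\geq2$, the spaces $V(D-d)$ and $V(D-d')$ have codimension $n^2$ in $V(D)$. Hence both the $\tilde e_r$ and the $e_{r'}(d')$ span all $n\times n$ matrices. As $B^\pm\neq0$, we get $\ell\circ m_{0,u_0}\neq0$.

Both $\ell\circ m_{u,0}$ and $\ell\circ m_{0,u}$ are holomorphic at $u_0$, and $m_{0,u}=m_{u,0}R(-u)$. Therefore the two-particle block of $R$ has a pole at $-u_0$. The exterior square of the one-particle block is regular there, so $R$ is not free.

Suppose finally that $R'(0)$ is quadratic. It is then determined by its zero- and one-particle blocks, so it equals its value at $\hbar=0$. Let $\Delta u^p$, with $p\geq2$, be the lowest term in the difference of the two $R$-matrices. The order $p$ of \eqref{YB} gives
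\[
\big((u-v)^p+v^p-u^p\big)(\Delta\otimes I-I\otimes\Delta)=0,
\]
so $\Delta$ is a scalar. Both matrices fix the vacuum, so $\Delta=0$. The two matrices thus coincide, although only one of them is free. This contradiction completes the proof of Theorem \ref{main}.

\subsection{The Bethe eigenvectors}

We prove Theorem \ref{bethe}. Now let $\ell(F)=\langle v^+|F(t_1,\dots,t_k)|v^-\rangle$. By \eqref{B2},
\begin{align*}
Y_j^+\,\rho^+_{j+1,j}\cdots\rho^+_{k,j}&=\prod_{l>j}\nu(t_j-t_l)\;\rho^+_{j,j-1}\cdots\rho^+_{j,1},\\
\rho^-_{1,j}\cdots\rho^-_{j-1,j}\,Y_j^-&=\prod_{l<j}\nu(t_j-t_l)\;\rho^-_{j,k}\cdots\rho^-_{j,j+1}.
\end{align*}
Compare \eqref{right} and \eqref{left} term by term and use \eqref{BE}. This gives $\ell[X,z^Lf]=\ell[f,X]$, where $z^L$ is the $L$-th power. By iteration,
\begin{equation}\label{cyc}
\ell[X,z^LZ]=\ell[Z,X]
\end{equation}
for any two lists of total length $k$ that are regular at the $t_j$.

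Put $W({\bf u})=\ell\circ m_{\bf u}$. For a basis state let $X$ be the list in \eqref{m} belonging to the first $L-1$ cells, and let $Z=e^{u_L}_{S_L}$. On this state $W({\bf u})$ takes the value $\ell[X,z^{u_1}\cdots z^{u_{L-1}}Z]$. By \eqref{cyc}, the covector $W(u_L,u_1,\dots,u_{L-1})U$ takes the value
\[
\ell[Z,z^{u_L}X]=\prod_jz(t_j-u_L)\;\ell\big[X,(z^L/z^{u_L})Z\big].
\]
Set $u_L=-u_1=\epsilon$ and all other $u_j=0$. Then $z^{u_1}\cdots z^{u_L}=z^L+O(\epsilon^2)$, so
\begin{equation}\label{eps}
W(\epsilon,-\epsilon,0,\dots,0)\,U=\prod_jz(t_j-\epsilon)\;W(-\epsilon,0,\dots,0,\epsilon)+O(\epsilon^2).
\end{equation}
At $\epsilon=0$ this is the equation for $WU$. Differentiating \eqref{swap} at ${\bf u}=0$ gives $(\partial_j-\partial_{j+1})W=WH_{j,j+1}$. The first order of \eqref{eps}, divided by $\prod_jz(t_j)$, therefore reads
\[
WU^{-1}H_{12}U=-\sum_j\frac{z'(t_j)}{z(t_j)}\,W-\sum_{j=1}^{L-1}WH_{j,j+1}.
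\]
This is the equation for $W\hat H$.

It remains to show that $W\neq0$. By Lemmas \ref{poles} and \ref{flat}, every bracket of $k$ elements of $V(LD)$ lies in the image of $m_{\bf 0}$ for small $\hbar$. By Cramer's rule and analytic continuation, this stays true outside a discrete set of $\hbar$. For $k<LN$ the values of a function in $V(LD)$ at $t_1,\dots,t_k$ can be prescribed arbitrarily. Choose $f_j$ vanishing at all $t_l$ with $l\neq j$. Then only the last term of \eqref{right} survives at each step. So $[f_1,\dots,f_k]$ equals a fixed invertible matrix times $f_1(t_1)\otimes\dots\otimes f_k(t_k)$. These values span all matrices, and hence $W\neq0$.

\appendix
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\setcounter{equation}{0}

\section{The staggered chain}

Here we prove Theorem \ref{stag}. Free-fermion weights on a checkerboard and products of four of them are classical tools; see \cite{Bax2}.

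\subsection{Factorization}

The solution of \eqref{alpha} is
\[
\alpha(t)=i\kappa\,{\rm sn}\big(t/(i\kappa),\kappa^2\big),\qquad\kappa=\eta-h,
\]
which is the function $\alpha$ of \cite{Bib}. It is odd, and its zeros are simple and form $\Gamma$. Under $\Gamma$ it transforms by a nontrivial character $\chi_\alpha$ with values $\pm1$.

For $c=\pm h,\pm\eta$, equation \eqref{alpha} reads
\[
(\alpha'+2c\alpha)(\alpha'-2c\alpha)=(1+\sigma_c\alpha^2)^2.
\]
The two factors have no common zero, and all their poles are double. So there are meromorphic functions $p_c$ with
\begin{equation}\label{pc}
p_c^2=\alpha'+2c\alpha,\qquad p_c(0)=1,\qquad p_c(-t)=p_{-c}(t),\qquad p_cp_{-c}=1+\sigma_c\alpha^2.
\end{equation}
The function $f_c=p_c/\alpha=1/t+c+O(t)$ has poles only in $\Gamma$. By \eqref{pc} it transforms by a character $\chi_c$ with $\chi_c^2=\chi_\alpha$ and $\chi_c\chi_{-c}=1$. These characters are unitary and nontrivial, so none of them admits a nonzero entire function. They are distinct, since otherwise the difference of two $f_c$ would be such a function. Hence they are the four square roots of $\chi_\alpha$.

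Take the values of $\chi_{-h}$ on the two periods as the multipliers in \eqref{qp}. For $n=1$ we use the basis $(f_{-h},f_h/\alpha)$. For $n=2$ the four components $T_a$ carry the four characters $\chi_{-c}$. In each component we use the basis $(f_{-c},f_c/\alpha)$.

Let $w=u-v$. The function $f^v_{-c}/\alpha^u$ has the character $\chi_c$ and simple poles at $u$ and $v$. Comparison of residues gives
\begin{equation}\label{add}
\alpha(w)\,\frac{f^v_{-c}}{\alpha^u}=p_{-c}(w)f_c^u-f_c^v .
\end{equation}
Combining \eqref{add} with the same identity for $u\leftrightarrow v$, we get
\begin{equation}\label{block}
\Big(f_c^u,\frac{f^v_{-c}}{\alpha^u}\Big)=\Big(f_c^v,\frac{f^u_{-c}}{\alpha^v}\Big)
\begin{pmatrix}p_c(w)&\sigma_c\alpha(w)\\ \alpha(w)&p_{-c}(w)\end{pmatrix}.
\end{equation}
This $2\times2$ matrix has determinant $1$. Let $r^c(w)$ be the corresponding free operator on two spins. It fixes $|\!\uparrow\uparrow\rangle$ and $|\!\downarrow\downarrow\rangle$, and it acts by \eqref{block} in the basis $|\!\downarrow\uparrow\rangle,|\!\uparrow\downarrow\rangle$. Then $r^c(w)=I_4+2wG_c+O(w^2)$.

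Consider the four functions
\[
\frac{f^{w_j}_{(-1)^jc}}{\alpha^{w_1}\cdots\alpha^{w_{j-1}}},\qquad j=1,\dots,4.
\]
For $(w_1,\dots,w_4)=(u,u,v,v)$ they form the one-particle basis of $m_{u,v}$ in the component $c$. Four transpositions of neighbours lead to $(v,v,u,u)$, and each is described by \eqref{block}. So in the free case the component $c$ contributes
\begin{equation}\label{fact}
R^c(w)=r^c_{23}(w)\,r^{-c}_{12}(w)\,r^{-c}_{34}(w)\,r^c_{23}(w).
\end{equation}
Its derivative at $w=0$ is $2(G_{-c})_{12}+4(G_c)_{23}+2(G_{-c})_{34}$. This proves part (ii). For $n=1$ it gives $R=R^h$ and $R'(0)=4{\cal H}$.

\subsection{The functions $\gamma$ and $\theta$}

Put $p=p_h$, $q=p_{-h}$, and define $\theta,\gamma$ by $p=\theta(1+\gamma)$ and $q=\theta(1-\gamma)$. The equations $p^2-q^2=4h\alpha$, $pq=1+\alpha^2$ and $p^2+q^2=2\alpha'$ give
\begin{equation}\label{rel}
\gamma\theta^2=h\alpha,\qquad\gamma(1+\alpha^2)=h\alpha(1-\gamma^2),\qquad\alpha'=1+\alpha^2+2h\alpha\gamma .
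\end{equation}
Differentiate \eqref{pc} and use $\alpha''=2\alpha pq+4h^2\alpha$. This gives $p'=\alpha q+hp$ and $q'=\alpha p-hq$, that is,
\begin{equation}\label{rel2}
\gamma'=h(1-\gamma^2)-2\alpha\gamma,\qquad\theta'=\theta(\alpha+h\gamma).
\end{equation}
Eliminating $\alpha$ by \eqref{rel}, we find
\[
\gamma'^2=h^2(1-\gamma^2)^2-4\gamma^2,\qquad\theta'^2=(\theta^2-1)(\theta^2+h^2),
\]
with $\gamma(0)=0$, $\gamma'(0)=h$, $\theta(0)=1$ and $\theta''(0)=\eta^2\neq0$. Therefore
\[
\gamma=\xi\,{\rm sn}(ht/\xi,\xi^2),\qquad\theta={\rm cn}(i\eta t,1/\eta),\qquad\xi=(\eta-1)/h.
\]
These are the functions of \cite{Bib}. Equations \eqref{rel} and the first of \eqref{rel2} are the four identities left unproved there.

\subsection{The matrix entries}

Number the states of four spins lexicographically, with $\uparrow$ before $\downarrow$. The matrix \eqref{fact} with $c=h$ is symmetric, and reversing all spins ($j\to17-j$) exchanges $p$ and $q$. Up to these symmetries, multiplication gives the following nonzero entries:
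\begin{gather*}
R_{11}=1,\quad R_{22}=p,\quad R_{99}=q,\quad R_{23}=\alpha q,\quad R_{59}=\alpha p,\\
R_{25}=R_{39}=R_{7,10}=\alpha^2,\quad R_{35}=\alpha(p^2+q^2),\\
R_{33}=q^3+\alpha^2p,\quad R_{55}=p^3+\alpha^2q,\\
R_{44}=q^2+\alpha^2p^2,\quad R_{66}=p^4+\alpha^2,\quad R_{77}=pq,\quad R_{46}=\alpha(p^3+q),\\
R_{47}=R_{4,10}=\alpha^2p,\quad R_{4,11}=\alpha^3q,\quad R_{4,13}=\alpha^4,\\
R_{67}=R_{6,10}=\alpha p^2,\quad R_{6,11}=\alpha^2pq .
\end{gather*}
By \eqref{pc} and \eqref{rel}, we have $pq=1+\alpha^2$ and
\begin{gather*}
R_{35}=2\alpha\alpha',\qquad R_{67}=\alpha\alpha'+2h\alpha^2,\\
R_{44}=(1+\alpha^2)\alpha'+2h\alpha(\alpha^2-1),\\
R_{66}=1+(3+8h^2)\alpha^2+\alpha^4+4h\alpha\alpha',\\
R_{55}=\theta\big[1+2\alpha^2+4h\alpha\gamma+\gamma(3+2\alpha^2+4h\alpha\gamma)\big],\\
R_{46}=\alpha\theta\big[2+\alpha^2+4h\alpha\gamma+\gamma(2+3\alpha^2+4h\alpha\gamma)\big].
\end{gather*}
The entry $R_{33}$ follows from $R_{55}$ under $(h,\gamma)\to(-h,-\gamma)$, which exchanges $p$ and $q$. The even and odd parts of the entries under this substitution are exactly the quantities ${\cal A}_{jl}$ and ${\cal B}_{jl}$ of \cite{Bib}, with ${\cal A}_{11}=1$. The zero printed at position $(9,9)$ of the pattern in \cite{Bib} is a misprint, since the formulas there give ${\cal A}_{88}-{\cal B}_{88}=q$.

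Theorem \ref{main} now proves \eqref{YB} for the matrix of \cite{Bib} when $h\neq0,\pm i$. The Taylor coefficients of $\alpha$, $p$ and $q$ are polynomials in $h$, so the equation holds for all $h$.

\end{document}
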